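# A sum of two free ultrafilters is never a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $p+q\neq r\cdot s$ for all free ultrafilters $p,q,r,s$ on $\mathbb N$. In particular, neither distributive law holds for any triple of free ultrafilters. This settles a problem going back to van Douwen and Hindman in the late 1970s. The result holds in ZFC and over every countably infinite field. The proof represents ultrafilters by generators in iterated hyperextensions, and decodes affine images of a generator by a finite colouring.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$. For a set $X$, let $\beta X$ be the space of ultrafilters on $X$, and let $X^*=\beta X\setminus X$ be the set of free (nonprincipal) ones. Addition extends to ultrafilters by
$$A\in p+q\iff\{a:\{x:a+x\in A\}\in q\}\in p,$$
and multiplication extends in the same way. Both extensions are associative and continuous in the left argument.

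The following problem goes back to van Douwen's paper [3], circulated in the late 1970s, and to Hindman [4, 5]. See also [9, Chapter 13] and [12].

> **Problem.** Are there $p,q,r,s\in\mathbb N^*$ with $p+q=r\cdot s$? In particular, does either distributive law hold for even one triple in $\mathbb N^*$?

### Previous results

The strongest results I know of concern special classes of ultrafilters.

* Hindman proved that no $p\in\mathbb N^*$ is idempotent for both operations [4], and later that $p+p\ne p\cdot p$ for all $p\in\mathbb N^*$ [6]. Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta [2] recently gave a nonstandard proof of the underlying colouring theorem and treated other patterns.
* The equation has no solutions under additional divisibility hypotheses, for example when all four ultrafilters contain $2^n\mathbb N$ for every $n$ [9, Chapter 13].
* Hindman and Strauss [10] proved that the closure of the set of multiplicative idempotents contains no additive idempotent.
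* Van Douwen [3] showed that distributivity is topologically rare in $\mathbb N^*$. Saveliev [12] showed that one of the distributive laws fails in every closed subalgebra of $\mathbb N^*$, and asked about non-closed subalgebras.

### New results

We solve the problem with no hypothesis on the ultrafilters.

**Theorem 1.** *Let $\mathbb F$ be a countably infinite field. The set $\mathbb F^*+\mathbb F^*$ and the sets $t+\mathbb F^*\cdot\mathbb F^*$, for $t\in\mathbb F$, are pairwise disjoint. In particular,*
$$(\mathbb N^*+\mathbb N^*)\cap(\mathbb N^*\cdot\mathbb N^*)=\varnothing .$$

Here $\mathbb F^*$ denotes the set of free ultrafilters on $\mathbb F$. The last assertion follows by taking $\mathbb F=\mathbb Q$, since $\beta\mathbb N$ is a subalgebra of $\beta\mathbb Q$.

**Corollary 2.** *Let $p,q,r\in\beta\mathbb N$. Each of the equations*
$$p\cdot(q+r)=p\cdot q+p\cdot r,\qquad (q+r)\cdot p=q\cdot p+r\cdot p$$
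*holds if and only if $p$ is principal.*

This also answers Saveliev's question. Both results come from a theorem about group actions.

**Theorem 3 (Decoding theorem).** *Let a countable group $G$ act on countable sets $X$ and $\Omega$. Assume:*

**(F)** *an element of $G$ that fixes two distinct points of $\Omega$ fixes every point of $\Omega$.*

*Let $s\in\beta X$ satisfy $gs\ne s$ for all $g\neq1$. Let $o\in\Omega$, and let $E\subseteq\Omega$ be finite and nonempty. Then there is a colouring $c:X\to E$ such that*
$$c^{-1}(go)\in gs\qquad\text{for every }g\in G\text{ with }go\in E .$$

The orbit $Gs$ need not be discrete, and infinitely many $g$ may have the same value $go$. The content of the theorem is that one colouring works for all of them.

Section 6 contains two complements. First, neither $\mathbb N^*+\mathbb N^*$ nor $\mathbb N^*\cdot\mathbb N^*$ can be replaced by its closure in Theorem 1. Second, the smallest ideal of $(\beta\mathbb N,+)$ and its closure are neither prime nor semiprime.

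### Method

The proof is written in the language used by Luperi Baglini [11] to prove partition regularity of nonlinear polynomials, which he developed with Di Nasso (see also [1]). One replaces ultrafilters by generators and iterates the star map. Ultrafilter operations then become ordinary algebra: sums are generated by $\alpha+{}^*\xi$, and products by $\alpha\cdot{}^*\xi$.

Both expressions have the form $\gamma({}^*\xi)$ for a nonstandard affine map $\gamma$. For a sum, the slope of $\gamma$ is standard. For a product, $\gamma(0)$ is standard. Theorem 3 recovers either quantity from the resulting ultrafilter. The main new ingredient is the labelling rule of Section 3.

## 2. Generators

As in [11, Section 2.2], we work in a single-superstructure model of nonstandard analysis with the $\mathfrak c^+$-enlarging property, so the star map can be iterated.

Let $X$ be countable. A point $\xi\in{}^*X$ *generates* the ultrafilter $\{A\subseteq X:\xi\in{}^*A\}$, and every ultrafilter on $X$ has such a generator. Likewise $\eta\in{}^{**}X$ generates $\{A:\eta\in{}^{**}A\}$. We omit stars on standard functions. A standard function with finite range takes only standard values.

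We need the following dictionary from [1, 11]. If $\alpha,\xi\in{}^*\mathbb F$ generate $p,s\in\beta\mathbb F$, and $a,t\in\mathbb F$, then
$$\alpha+a\,{}^*\xi\ \text{ generates }\ p+a\cdot s,\qquad t+\alpha\,{}^*\xi\ \text{ generates }\ t+p\cdot s. \tag{1}$$

To check the first assertion, fix $A\subseteq\mathbb F$ and put $B=\{b\in\mathbb F:b+a\xi\in{}^*A\}$. Then $A\in p+a\cdot s$ if and only if $B\in p$, that is, $\alpha\in{}^*B$. By transfer this says $\alpha+a\,{}^*\xi\in{}^{**}A$. The second assertion is proved in the same way.

## 3. A labelling rule

In this section $G$ acts on the countable set $\Omega$ with property (F), and $o\in\Omega$ is fixed.

Informally, numbered labels lie on points of $\Omega$. An opponent repeatedly moves all the labels by an element of $G$ and removes some of them. Between moves we may put one unused label on $o$. We choose that label according to the positions of the lowest labels already present.

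A **state** is a finite partial function $f$ from $\mathbb N$, the set of *labels*, to $\Omega$. We identify functions with their graphs.

The **rank** $\rho(f)$ is the least $m$ such that $f$ takes two different values on labels $\le m$. If there is no such $m$, put $\rho(f)=\infty$. The **core** of $f$ is
$$\kappa(f)=\begin{cases}f\restriction\{1,\dots,\rho(f)\}&\text{if }\rho(f)<\infty,\\ \varnothing&\text{if }\rho(f)=\infty.\end{cases}$$
If the rank is finite, it equals $\max\operatorname{dom}\kappa(f)$.

There are only countably many cores. We can therefore assign to them pairwise disjoint two-element sets $\Lambda(\kappa)\subseteq\mathbb N$ such that
$$\min\Lambda(\kappa)>\max\operatorname{dom}\kappa\qquad\text{whenever }\kappa\ne\varnothing. \tag{2}$$

For a state $f$, define a state $f^+\supseteq f$ as follows.

1. If some label in $\Lambda(\kappa(f))$ has value $o$, put $f^+=f$.
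2. Otherwise, if some label in $\Lambda(\kappa(f))$ is outside $\operatorname{dom}f$, add the least such label, with value $o$.
3. Otherwise put $f^+=f$, and call $f$ **blocked**.

Thus, if $f$ is not blocked, then $f^+(\lambda)=o$ for some $\lambda\in\Lambda(\kappa(f))$.

**Lemma 4.** *Suppose $\rho(f)<\infty$, $k\in G$ and $f'\subseteq k\circ f^+$. Then $\rho(f')\ge\rho(f)$. If equality holds, then $\kappa(f')\subseteq k\circ\kappa(f)$.*

*Proof.* By (2), $f$ and $f^+$ have the same restriction to $\{1,\dots,\rho(f)\}$. So the restriction of $f'$ to this set is contained in $k\circ\kappa(f)$. Both assertions follow. ∎

A **run** is a finite sequence of states $f_0,\dots,f_T$ such that $f_0=\varnothing$ and, for each $n<T$, we have $f_{n+1}\subseteq k_n\circ f_n^+$ for some $k_n\in G$.

**Lemma 5.** *No state in a run is blocked.*

*Proof.* An initial segment of a run is a run, so it suffices to consider the last state. Suppose $f_T$ is blocked. Write $\kappa=\kappa(f_T)$ and $\Lambda(\kappa)=\{a,b\}$. Both labels belong to $\operatorname{dom}f_T$, and neither has value $o$.

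Say that a label is *added at time $n$* if it lies in $\operatorname{dom}f_n^+\setminus\operatorname{dom}f_n$. Let $i$ and $j$ be the last times before $T$ at which $a$ and $b$, respectively, were added. At most one label is added at a time, so we may assume $i<j$. Then $a$ is present in $f_{i+1},\dots,f_T$, and $b$ is present in $f_{j+1},\dots,f_T$.

The sets $\Lambda(\cdot)$ are disjoint, so $\kappa(f_j)=\kappa$. Since clause 2 applied at time $j$,
$$f_j^+(a)\ne o=f_j^+(b).$$
From then on, the values of $a$ and $b$ are moved by the same bijections. They therefore remain different, and so $\rho(f_n)<\infty$ for $j<n\le T$. In particular $\kappa\ne\varnothing$, and
$$\rho(f_j)=\max\operatorname{dom}\kappa=\rho(f_T).$$

By Lemma 4, the rank is nondecreasing on $[j,T]$, so it is constant there. Applying the second part of Lemma 4 at each step gives
$$\kappa\subseteq k\circ\kappa,\qquad\text{where }k=k_{T-1}\cdots k_j .$$
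Hence $k$ fixes every value of $\kappa$. There are two distinct such values, so $ko=o$ by (F). But then $f_T(b)=k f_j^+(b)=o$, a contradiction. ∎

**Lemma 6.** *Let $e_0,e_1,\dots$ be unblocked states with $e_{n-1}\subseteq e_n^+$ for all $n\ge1$. Then there is a label $\lambda$ such that $e_n^+(\lambda)=o$ for infinitely many $n$.*

*Proof.* It suffices to show that some core $\kappa$ equals $\kappa(e_n)$ for infinitely many $n$. One of the two labels in $\Lambda(\kappa)$ then works.

If $\rho(e_n)=\infty$ infinitely often, take $\kappa=\varnothing$. Otherwise Lemma 4 gives $\rho(e_n)\le\rho(e_{n-1})<\infty$ for all large $n$. So $\rho(e_n)$ is eventually equal to a constant $m$. By Lemma 4 again, $\kappa(e_{n-1})\subseteq\kappa(e_n)$ for all large $n$. These cores have domains inside $\{1,\dots,m\}$, so they are eventually constant. ∎

## 4. Proof of the decoding theorem

Let $\xi\in{}^*X$ generate $s$. Then $g\xi$ generates $gs$, so we must find $c:X\to E$ with
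$$c(g\xi)=go\qquad\text{for every }g\in G\text{ with }go\in E. \tag{3}$$

### Step 1. Returning every translate of $\xi$ to $\xi$

This step is a simple relative of the word decompositions in Zelenyuk's local isomorphism method [13].

We construct maps $h_n:X\to G$ with finite range, for $n\ge1$. Write
$$R_n(x)=h_n(x)^{-1}x,\qquad \Pi_0=\mathrm{id},\qquad \Pi_n=R_n\circ\Pi_{n-1}.$$
The maps will satisfy:

* **(a)** $h_n(\xi)=1$, and hence $R_n(\xi)=\xi$, for all $n$;
* **(b)** for each $g\in G$, $\Pi_n(g\xi)=\xi$ for all sufficiently large $n$.

Enumerate $G$ as $g_1,g_2,\dots$, and suppose $h_1,\dots,h_{n-1}$ are defined. Their ranges are finite, so $\Pi_{n-1}(g_n\xi)=k\xi$ for some standard $k\in G$.

If $k=1$, let $h_n$ be constantly $1$. Otherwise $ks\ne s$, so there is $D\subseteq X$ with $k\xi\in{}^*D$ and $\xi\notin{}^*D$. Let $h_n$ equal $k$ on $D$ and $1$ elsewhere.

In both cases $h_n(\xi)=1$ and $\Pi_n(g_n\xi)=\xi$. This gives (a). It also gives (b), because all the later maps $R_m$ fix $\xi$.

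### Step 2. Attaching states to the points of $X$

Define finite subsets of $\Omega$ by
$$\Omega_0=E,\qquad \Omega_n=\{h^{-1}t:\ t\in\Omega_{n-1},\ h\in h_n[X]\}.$$
For a state $f$, put
$$[f]_n=f\cap(\{1,\dots,n\}\times\Omega_n).$$
For each $n\geq 0$, the set $S_n$ of states of this form is finite.

We claim that there are maps $\sigma_n:X\to S_n$, for $n\ge0$, which take only unblocked values and satisfy
$$\sigma_{n-1}(x)=\big[\,h_n(x)\circ\sigma_n(R_nx)^+\,\big]_{n-1}\qquad(n\ge1,\ x\in X). \tag{4}$$

For each $N$, let $\sigma^N_N$ be constantly $\varnothing$, and define $\sigma^N_{N-1},\dots,\sigma^N_0$ by the recursion (4). By downward induction on $n$, every $\sigma_n^N(x)$ is the last state of a run. By Lemma 5, it is unblocked.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\sigma_n(x)$ be the element of the finite set $S_n$ that equals $\sigma^N_n(x)$ for $\mathcal U$-almost all $N$. This state is unblocked. Each instance of (4) involves only two values of these maps, so it passes to the limit. This proves the claim.

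### Step 3. Defining the colouring

Put $e_n=\sigma_n(\xi)$. Since $\sigma_n$ has finite range, $e_n$ is a standard unblocked state. By (a) and the transfer of (4),
$$e_{n-1}=[e_n^+]_{n-1}\subseteq e_n^+.$$
By Lemma 6, we can fix $\lambda\in\mathbb N$ such that
$$e_n^+(\lambda)=o\quad\text{for infinitely many }n. \tag{5}$$

For $x\in X$, define
$$c(x)=h_1(x)\,h_2(\Pi_1x)\cdots h_\lambda(\Pi_{\lambda-1}x)\,\big(\sigma_\lambda(\Pi_\lambda x)(\lambda)\big)$$
whenever the right side is defined and lies in $E$. Otherwise let $c(x)$ be a fixed element of $E$.

### Step 4. Verifying (3)

Let $g\in G$ with $go\in E$. Put
$$x_n=\Pi_n(g\xi),\qquad k_n=h_n(x_{n-1}),\qquad d_n=\sigma_n(x_n).$$
Each $k_n$ and each $d_n$ is standard, and
$$x_{n-1}=k_nx_n,\qquad d_{n-1}=[k_n\circ d_n^+]_{n-1}. \tag{6}$$
Let $t_0=go$ and $t_n=k_n^{-1}t_{n-1}$. By the definition of the sets $\Omega_n$, we have $t_n\in\Omega_n$ for all $n$.

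By (b) and (5), there is $N>\lambda$ with $x_N=\xi$ and $e_N^+(\lambda)=o$. Then $g\xi=k_1\cdots k_N\xi$. The stabiliser of $s$ is trivial, so $g=k_1\cdots k_N$, and hence $t_N=o$. Since $d_N=e_N$, we obtain
$$d_N^+(\lambda)=t_N .$$

Suppose $\lambda<n\le N$ and $d_n^+(\lambda)=t_n$. Then $(k_n\circ d_n^+)(\lambda)=t_{n-1}$. Since $\lambda\le n-1$ and $t_{n-1}\in\Omega_{n-1}$, this entry survives the truncation in (6). Thus $d_{n-1}(\lambda)=t_{n-1}$, and so also $d_{n-1}^+(\lambda)=t_{n-1}$.

Downward induction gives $d_\lambda(\lambda)=t_\lambda$. Therefore
$$c(g\xi)=k_1\cdots k_\lambda\,t_\lambda=t_0=go .$$
This proves Theorem 3. ∎

## 5. Sums and products

Let $\mathbb F$ be a countably infinite field. We use the standard facts that multiplication by a *principal* ultrafilter distributes over addition in $\beta\mathbb F$, and that principal ultrafilters are central for both operations.

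**Proposition 7.** *Let $s\in\mathbb F^*$.*

1. *If $t+r\cdot s=t'+r'\cdot s$, where $t,t'\in\mathbb F$ and $r,r'\in\beta\mathbb F\setminus\{0\}$, then $t=t'$.*
2. *If $p+a\cdot s=p'+a'\cdot s$, where $a,a'\in\mathbb F\setminus\{0\}$ and $p,p'\in\beta\mathbb F$, then $a=a'$.*

For $\mathbb N$, part 2 is due to Hindman, Maleki and Strauss [7]. Part 1 is the essential new case.

*Proof.* Let $G$ be the group of maps $x\mapsto ax+b$ with $a\ne0$, acting on $X=\mathbb F$.

An element $g\ne1$ has at most one fixed point. On the remaining points, the graph joining $x$ to $gx$ has degrees at most two, so it has a proper $3$-colouring. One colour class $A$ belongs to $s$, and $gA\cap A=\varnothing$. Hence $gs\ne s$.

Let $\xi$ generate $s$. Whenever Theorem 3 applies, we may apply the star map to (3). This gives
$$c(\gamma({}^*\xi))=\gamma o\qquad\text{for every }\gamma\in{}^*G\text{ with }\gamma o\in E. \tag{7}$$

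For part 1, take $\Omega=\mathbb F$ with the natural action, $o=0$ and $E=\{t,t'\}$. Property (F) holds because an affine map with two fixed points is the identity.

Let $\alpha$ generate $r$. Then $\alpha\neq0$, so the map $\gamma(x)=t+\alpha x$ belongs to ${}^*G$, and $\gamma o=t$. By (1) and (7), $c^{-1}(t)\in t+r\cdot s$. Likewise $c^{-1}(t')\in t'+r'\cdot s$. If these ultrafilters are equal, then $t=t'$.

For part 2, take $\Omega=\mathbb F\setminus\{0\}$, with each affine map acting as multiplication by its slope. An element with a fixed point has slope $1$, so (F) holds. Take $o=1$ and $E=\{a,a'\}$.

Let $\alpha$ generate $p$, and apply (1) and (7) to $\gamma(x)=\alpha+ax$. This gives $c^{-1}(a)\in p+a\cdot s$. Likewise $c^{-1}(a')\in p'+a'\cdot s$, and the conclusion follows. ∎

We also need a classical separation lemma [9, Theorem 3.40], whose proof we recall.

**Lemma 8.** *If $Y,Z\subseteq\beta X$ are countable and $Y\cap\overline Z=\overline Y\cap Z=\varnothing$, then $\overline Y\cap\overline Z=\varnothing$.*

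*Proof.* We may write $Y=\{y_n:n\in\mathbb N\}$ and $Z=\{z_n:n\in\mathbb N\}$. Choose $A_n\in y_n$ belonging to no member of $Z$, and $B_n\in z_n$ belonging to no member of $Y$. The sets
$$\bigcup_n\Big(A_n\setminus\bigcup_{i\le n}B_i\Big)\qquad\text{and}\qquad\bigcup_n\Big(B_n\setminus\bigcup_{i\le n}A_i\Big)$$
are disjoint. The first belongs to every member of $Y$, and the second to every member of $Z$. ∎

### Proof of Theorem 1

For $s\in\mathbb F^*$, define $L(s)$ and $M(s)$ below. The equalities follow from continuity and compactness.
$$L(s):=\overline{\{a+s:a\in\mathbb F\}}=\beta\mathbb F+s,$$
$$M(s):=\overline{\{b\cdot s:b\in\mathbb F\setminus\{0\}\}}=(\beta\mathbb F\setminus\{0\})\cdot s .$$

**A sum is not a product.** Let $p,q,r,s\in\mathbb F^*$.

If $a+q\in M(s)$, then $q=-a+u\cdot s$ for some $u\ne0$. By Proposition 7(1), this happens for at most one $a\in\mathbb F$.

If $b\neq0$ and $b\cdot s\in L(q)$, then $s=v+b^{-1}\cdot q$ for some $v\in\beta\mathbb F$. By Proposition 7(2), applied to $q$, this happens for at most one $b$.

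Discarding these exceptions, we obtain cofinite sets $A\subseteq\mathbb F$ and $B\subseteq\mathbb F\setminus\{0\}$ such that
$$Y=\{a+q:a\in A\}\ \text{ misses }M(s),\qquad Z=\{b\cdot s:b\in B\}\ \text{ misses }L(q).$$
Since $\overline Y\subseteq L(q)$ and $\overline Z\subseteq M(s)$, Lemma 8 gives $\overline Y\cap\overline Z=\varnothing$.

The ultrafilters $p$ and $r$ are free, so $A\in p$ and $B\in r$. Therefore $p+q\in\overline Y$ and $r\cdot s\in\overline Z$, and
$$p+q\ne r\cdot s .$$
Replacing $p$ by $-t+p$ shows that $p+q\neq t+r\cdot s$ for every $t\in\mathbb F$.

**Different translates of products are different.** It suffices to show that $t+r\cdot s\ne r'\cdot s'$ when $t\ne0$ and $r,s,r',s'\in\mathbb F^*$. For nonzero $a,b\in\mathbb F$,
$$t+a\cdot s\in M(s')\ \Longrightarrow\ s\in -t/a+M(s'),$$
$$b\cdot s'\in t+M(s)\ \Longrightarrow\ s'\in t/b+M(s).$$
Since $t\ne0$, Proposition 7(1) shows that the first condition holds for at most one $a$, and the second for at most one $b$.

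Discard these exceptions, and apply Lemma 8 to the remaining points $t+a\cdot s$ and the remaining points $b\cdot s'$. The two closures are disjoint. They contain $t+r\cdot s$ and $r'\cdot s'$, respectively. ∎

### Proof of Corollary 2

Both equations hold when $p$ is principal. Suppose $p$ is free. In $\beta\mathbb N$, a sum or product is free as soon as one of its arguments is free. So both right sides lie in $\mathbb N^*+\mathbb N^*$.

If $q$ or $r$ is free, both left sides lie in $\mathbb N^*\cdot\mathbb N^*$, and both equations fail by Theorem 1.

If $q=a$ and $r=b$ are principal, both equations say $0+(a+b)\cdot p=a\cdot p+b\cdot p$ in $\beta\mathbb Q$. This contradicts Proposition 7(2), since $a+b\ne b$. ∎

## 6. Two complements

### 6.1. Closures cannot be taken

The colouring in Theorem 3 depends on $s$. No fixed finite colouring could separate all sums from all products, as the next result shows.

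**Proposition 9.** *Each of $\mathbb N^*+\mathbb N^*$ and $\mathbb N^*\cdot\mathbb N^*$ meets the closure of the other.*

*Proof.* One direction is well known. For free $p,q,r$, the product $r\cdot(p+q)$ is the limit along $r$ of the sums $n\cdot p+n\cdot q$.

For the other direction, we use the orthogonality argument behind the Turán–Kubilius inequality. Fix a free ultrafilter $\mathcal U$ and put
$$\mu(A)=\lim_{n\to\mathcal U}\frac1{\log n}\sum_{a\in A,\ a\le n}\frac1a .$$
This defines a translation-invariant regular Borel probability measure on $\beta\mathbb N$, supported in $\mathbb N^*$. It satisfies $\mu(mA)=\mu(A)/m$ for $A\subseteq\mathbb N$.

Suppose $\mu(A)=\delta>0$. For primes $\ell$, put $A/\ell=\{x:\ell x\in A\}$ and $\psi_\ell=\ell\,1_{\ell\mathbb N}-1$. The functions $\psi_\ell$ are pairwise orthogonal, with
$$\|\psi_\ell\|^2=\ell-1,\qquad\langle 1_A,\psi_\ell\rangle=\mu(A/\ell)-\delta.$$
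Bessel's inequality gives $\sum_\ell(\mu(A/\ell)-\delta)^2/(\ell-1)\le1$. Since $\sum_\ell1/\ell$ diverges, $\mu(A/\ell)\ge\delta/2$ for infinitely many $\ell$.

By the reverse Fatou lemma, some $s\in\mathbb N^*$ contains $A/\ell$ for infinitely many $\ell$. Hence $A\in r\cdot s$ for some $r\in\mathbb N^*$.

Thus the support of $\mu$ lies in $\overline{\mathbb N^*\cdot\mathbb N^*}$. The support is nonempty, closed and translation invariant, so it contains $\mathbb N^*+q$ for each of its points $q$. ∎

### 6.2. The smallest ideal is not semiprime

Let $K$ be the smallest ideal of $(\beta\mathbb N,+)$. An ideal $I$ is *prime* if $p+q\in I$ implies that $p\in I$ or $q\in I$. It is *semiprime* if $p+p\in I$ implies $p\in I$. Hindman and Strauss [8] considered whether $K$ and $\overline K$ have these properties. I know of no earlier answer.

The argument below is independent of Theorem 3. It resembles a device from [11]: pad each term with extra material that an idempotent absorbs. The existence of a non-idempotent $p$ with $p+p$ idempotent is due to Zelenyuk [14]. The point here is the location of $p$ and $p+p$.

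**Theorem 10.** *There is $p\in\mathbb N^*$ that contains a set of upper Banach density zero, such that $p+p$ is an idempotent in $K$. Hence $K$ and $\overline K$ are neither prime nor semiprime.*

*Proof.* We use the following standard facts from [9].

* A compact right topological semigroup has a minimal right ideal $R$. Each left ideal contains an idempotent of $R$, and each idempotent of $R$ is a left identity for $R$.
* For each idempotent $q\in\beta\mathbb N$, there is an idempotent $e\in K$ with $e+q=q+e=e$.
* Every idempotent of $\beta\mathbb N$ belongs to $\mathbb H=\bigcap_k\overline{2^k\mathbb N}$.
* Every member of an ultrafilter in $\overline K$ is piecewise syndetic, and so has positive upper Banach density.

For $n\in\mathbb N$, let $\operatorname{top}(n)=\lfloor\log_2n\rfloor$. Let $\operatorname{odd}(n)$ be the set of odd positions at which the binary expansion of $n$ has a $1$. The set
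$$T=\{u\in\mathbb H:\{n:\operatorname{odd}(n)=\varnothing\}\in u\}$$
is a compact subsemigroup of $\beta\mathbb N$.

Partition the nonnegative even integers into infinite sets $I_j$, $j\in\mathbb N$. Each set
$$L_j=\{u\in T:\{n:\operatorname{top}(n)\in I_j\}\in u\}$$
is a nonempty left ideal of $T$.

Choose a minimal right ideal $R$ of $T$, an idempotent $q\in R$, and idempotents $v_j\in R\cap L_j$. Then $v_j+q=q$ for all $j$. Choose an idempotent $e\in K$ with $e+q=q+e=e$, and put
$$w=\lim_{j\to e}(j+v_j),\qquad p=q+w .$$
By continuity,
$$w+q=\lim_{j\to e}(j+v_j+q)=\lim_{j\to e}(j+q)=e+q=e.$$
Hence $p+p=q+(w+q)+w=e+w\in K$. Also $w+e=w+q+e=e$, so $e+w$ is idempotent.

Now let
$$A=\bigcup_j\{n:\operatorname{top}(n)\in I_j,\ \operatorname{odd}(n)=\operatorname{odd}(j)\}.$$
We have $A\in j+v_j$ for every $j$, so $A\in w$. Moreover $w\in\mathbb H$, because $e$ and all the $v_j$ lie in $\mathbb H$.

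If $\operatorname{odd}(x)=\varnothing$, $n\in A$ and $2^{\operatorname{top}(x)+1}$ divides $n$, then $x+n\in A$. Therefore $A\in q+w=p$.

On an interval $[m4^k,(m+1)4^k)$ with $m\ge1$, the function $\operatorname{top}$ is constant. Membership in $A$ therefore prescribes all the digits in odd positions, and the interval contains at most $2^k$ elements of $A$. So $A$ has upper Banach density zero, and $p\notin\overline K$. ∎
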